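\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\varepsilon}
\newcommand{\Om}{\Omega}

\title{The critical dimension for a fourth order MEMS problem on general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\Delta^2u=\lambda(1-u)^{-2}$ on an arbitrary bounded smooth domain of $\R^N$, with clamped or Navier boundary conditions, and prove that the extremal solution is regular for $N\le8$. This range is optimal. It was known on the ball, while on general domains regularity was known for $N\le7$ under Navier conditions. We also show that the singular set is finite for $N=9$, has dimension at most $1$ for $N=10$, and has dimension at most $N-8.19$ for all $N\ge9$. For the nonlinearity $(1-u)^{-p}$ with any $p>1$, we obtain regularity in exactly those dimensions in which the explicit singular solution is unstable.
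\end{abstract}

\section{Introduction}

In the simplest model of an electrostatic MEMS device with bending (see \cite{PB,LY}), the deflection $u$ of a plate towards an electrode at height $1$ solves the case $p=2$ of
\[
\Delta^2u=\frac{\lambda}{(1-u)^p},\qquad u<1\qquad\hbox{in }\Om, \tag*{$(P)_\lambda$}
\]
with either the clamped conditions $u=\partial_\nu u=0$ or the Navier conditions $u=\Delta u=0$ on $\partial\Om$. Throughout, $\Om\subset\R^N$ is a bounded smooth domain, $N\ge2$ and $p>1$. A branch of stable solutions $u_\lambda$ starts at $u_0=0$ and ends at a finite pull-in voltage $\lambda^*$. Its limit $u^*$ is the extremal solution (see Section 2.2). One wants to know whether the singular set $\Sigma=\{u^*=1\}$ is empty and, if it is not, how large it can be.

\medskip\noindent
Let $p=2$. For the second order problem, $u^*$ is regular on every domain when $N\le7$, and this is optimal \cite{GG}. For the clamped ball, Cowan, Esposito, Ghoussoub and Moradifam \cite{CEGM} proved that $u^*$ is regular if and only if $N\le8$. Moradifam \cite{Mor} did the same for the ball with Navier conditions. These proofs, like that of D\'avila, Dupaigne, Guerra and Montenegro \cite{DDGM} for $e^u$, depend on radial symmetry and comparison principles.

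\medskip\noindent
The same critical dimension was conjectured for general domains in \cite{CEG}. Under Navier conditions, regularity was proved for $N\le5$ by Cowan, Esposito and Ghoussoub \cite{CEG}, for $N\le6$ by Cowan and Ghoussoub \cite{CG}, and for $N\le7$ by Guo and Wei \cite{GW}. A clamped plate of general shape has no maximum principle, and we know of no earlier result for it in dimension $N\ge5$. We prove the following.

\begin{thm}\label{main}
Let $p=2$ and let $\Om\subset\R^N$ be any bounded smooth domain, with clamped or Navier conditions.
\begin{enumerate}
\item If $N\le8$, then $u^*\in C^\infty(\overline\Om)$ and $\max u^*<1$.
\item If $N=9$, then $\Sigma$ is finite. If $N=10$, then $\dim\Sigma\le1$.
\item For every $N\ge9$, $\dim\Sigma\le N-N_2$, where $N_2=8.199\ldots$ is defined below.
\end{enumerate}
\end{thm}

\noindent Here $\dim$ is Hausdorff dimension. By \cite{CEGM}, the first assertion fails for every $N\ge9$. To state the result for general $p$, put $\alpha=\frac4{p+1}\in(0,2)$ and, for real $s>4$,
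\[
K_s=\alpha(2-\alpha)(s-2+\alpha)(s-4+\alpha),\qquad H_s=\frac{s^2(s-4)^2}{16}.
\]
The quotient $H_s/K_s$ increases from $0$ to $\infty$, because $\frac{s^2}{s-2+\alpha}$ and $\frac{(s-4)^2}{s-4+\alpha}$ are increasing. Let $N_p>4$ be the root of $H_s=pK_s$. Thus $s<N_p$ if and only if $H_s<pK_s$. For $p=2$ we have $H_8=64<\frac{5632}{81}=2K_8$ and $H_9=\frac{2025}{16}>\frac{7600}{81}=2K_9$.

\begin{thm}\label{general}
Let $p>1$ and let $u$ be a semi-stable solution of $(P)_\lambda$ for some $\lambda>0$, with either boundary condition. Then $u\in C(\overline\Om)$, the set $\Sigma=\{u=1\}$ is a compact subset of $\Om$, and the following hold.
\begin{enumerate}
\item If $N<N_p$, then $u\in C^\infty(\overline\Om)$ and $u\le1-c$, where $c=c(\Om,p)>0$.
\item In every dimension, $\int_\Om(1-u)^{-q}\le C(\Om,p,q)$ for $0<q<N_p/\alpha$. If $N\ge N_p$, then $\dim\Sigma\le N-N_p$.
\item Let $N\ge N_p$, and assume that $p\ge3$, or that $p=2$ and $N\le10$. Then $\dim\Sigma\le N-\lceil N_p\rceil$, and $\Sigma$ is finite if $N=\lceil N_p\rceil$.
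\end{enumerate}
\end{thm}

\noindent We prove all three assertions locally, for semi-stable solutions of $\Delta^2v=-v^{-p}$ with no boundary condition. In that setting (1) and (3) are optimal. Indeed, if $N_p\le m\le N$, then
\[
v(x',x'')=K_m^{-1/(p+1)}|x'|^\alpha,\qquad (x',x'')\in\R^m\times\R^{N-m},
\]
is semi-stable by Rellich's inequality and vanishes on $\{0\}\times\R^{N-m}$. The same example shows that (2) is optimal when $N_p$ is an integer. For $p=2$ the natural bound in all dimensions is $\dim\Sigma\le N-9$. We do not obtain it for $N\ge11$.

\medskip\noindent
For (1), we test stability with radial functions centered at a singular point, as in \cite{DDGM,CEGM}. We replace their comparison argument by Jensen's inequality, and symmetry is then no longer needed.

For (2), we follow \cite{CG,DGGW,GW} in passing to a second order stability inequality and testing it with powers of $v$ and $\Delta v$. The inequality used in those papers is not sharp on the singular solution. We prove a sharp one, which involves an auxiliary function (see the Appendix), and we let the test functions depend on that function. For second order equations, bounds of type (2) are proved in great generality by Figalli and Franceschini \cite{FF}.

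For (3), we use Federer's dimension reduction, as D\'avila, Dupaigne, Wang and Wei \cite{DDWW} do for $\Delta^2u=|u|^{p-1}u$. The analogue of their monotonicity formula has the wrong sign on the radial mode when $p=2$. We compensate for this with stability, by a frequency argument in the spirit of the Popov criterion of control theory.

\medskip\noindent
We now fix the definitions. Let $\cX=H^2_0(\Om)$ in the clamped case and $\cX=H^2(\Om)\cap H^1_0(\Om)$ in the Navier case. We do not require $u\ge0$, since this may fail for a clamped plate.

\begin{dfn}
A solution of $(P)_\lambda$ is a function $u\in\cX$ with $u<1$ a.e.\ such that, for all $\phi\in\cX$, we have $(1-u)^{-p}\phi\in L^1(\Om)$ and $\int\Delta u\Delta\phi=\lambda\int(1-u)^{-p}\phi$. It is regular if $\operatorname{ess\,sup}u<1$. It is semi-stable (resp.\ stable) if
\[
\mu_1(u)=\inf\Big\{\int_\Om(\Delta\phi)^2-p\lambda\int_\Om\frac{\phi^2}{(1-u)^{p+1}}:\ \phi\in\cX,\ \|\phi\|_2=1\Big\}
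\]
is non-negative (resp.\ positive).
\end{dfn}

\begin{dfn}
For an open set $\omega\subset\R^N$, $\cS(\omega)$ is the set of $v\in L^1_{loc}(\omega)$ such that $v>0$ a.e., $v^{-p}\in L^1_{loc}(\omega)$, $\Delta^2v=-v^{-p}$ in distributions, and
\begin{equation}\label{stab}
p\int v^{-p-1}\phi^2\le\int(\Delta\phi)^2\qquad\hbox{for all }\phi\in C_c^\infty(\omega).
\end{equation}
\end{dfn}

\noindent By Fatou's lemma, (\ref{stab}) extends to the $H^2$ closure of $C_c^\infty(\omega)$. If $u$ is a semi-stable solution of $(P)_\lambda$, then $\lambda^{-1/(p+1)}(1-u)\in\cS(\Om)$. For $N\ge5$, we write $\Gamma=c_N|x|^{4-N}$ and $\Gamma_0=-\Delta\Gamma>0$ for the fundamental solutions of $\Delta^2$ and $-\Delta$.

We use Boggio's theorem \cite{Bog} that the clamped Green function of a ball is positive. We also use the following estimate, in which $\delta(x)=\operatorname{dist}(x,\partial\Om)$.

\begin{thm}[Grunau, Robert and Sweers {\cite[Theorem 1]{GRS}}]\label{GRS}
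There are $c_1\ge0$ and $c_2>0$, depending on $\Om$, such that the clamped Green function satisfies
\[
c_2^{-1}\Theta(x,y)\le G(x,y)+c_1\delta(x)^2\delta(y)^2\le c_2\Theta(x,y).
\]
Here, with $\varrho=\delta(x)\delta(y)|x-y|^{-2}$, the function $\Theta$ equals $|x-y|^{4-N}\min\{1,\varrho^2\}$ if $N\ge5$, $\log(1+\varrho^2)$ if $N=4$, and $(\delta(x)\delta(y))^{2-N/2}\min\{1,\varrho^{N/2}\}$ if $N=2,3$.
\end{thm}

\section{A priori estimates and the effect of the boundary conditions}

The class $\cS$ is invariant under translations and under $v\mapsto\rho^{-\alpha}v(\rho x)$. By covering, the radii in the local statements below are therefore immaterial. Moreover,
\begin{equation}\label{lift}
v\in\cS(\omega)\quad\hbox{if and only if}\quad(x',x'')\mapsto v(x')\hbox{ belongs to }\cS(\omega\times\R^k).
\end{equation}
One implication follows from $\int(\Delta\phi)^2\ge\int(\Delta_{x'}\phi)^2$. For the other, test with $\phi(x')\xi(x''/R)$ and let $R\to\infty$. We may thus assume $N\ge5$ in interior estimates. Set $\vartheta=\frac12\min\{1,\alpha\}$.

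\begin{lemma}\label{int}
Let $v\in\cS(B_2)$ with $\|v\|_{L^1(B_2)}\le M$. There is $C=C(N,p,M)$ such that:
\begin{enumerate}
\item $\int_{B_r(x)}v^{-p-1}\le Cr^{N-4}$ for $|x|\le\frac32$ and $r\le\frac14$;
\item $\|v\|_{C^\vartheta(B_1)}\le C$;
\item if $x_0\in B_1$ and $v(x_0)=0$, then $v(x)\le C|x-x_0|^\alpha$ in $B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put a cut-off function in (\ref{stab}). Now let $N\ge5$ and $f=v^{-p}1_{B_{3/2}}$. By (1) and H\"older's inequality, $\int_{B_r(x)}f\le Cr^{N-4+\alpha}$ for every ball. Summing over dyadic annuli gives
\begin{equation}\label{dyadic}
\int\frac{f(x-z)}{|z|^{N-4+\vartheta}}dz\le C,\qquad\int_{|z|<r}\frac{f(x-z)}{|z|^{N-4}}dz\le Cr^\alpha,\qquad\int_{|z|>r}\frac{f(x-z)}{|z|^{N-2}}dz\le Cr^{\alpha-2}.
\end{equation}
Write
\begin{equation}\label{rep}
v=h-\Gamma*f\quad\hbox{in }B_{3/2}.
\end{equation}
The function $h$ is biharmonic and bounded in $L^1(B_{3/2})$, hence bounded in $C^2(B_{5/4})$. The first bound in (\ref{dyadic}) controls $\Gamma*f$ in $C^\vartheta$, which proves (2).

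For $|z|\ge2|y|$ we have $|\Gamma(z+y)+\Gamma(z-y)-2\Gamma(z)|\le C|y|^2|z|^{2-N}$. The other two bounds in (\ref{dyadic}) then give
\[
v(x_0+y)+v(x_0-y)-2v(x_0)\le C|y|^\alpha\qquad\hbox{for }|y|\le\tfrac14.
\]
Since $v\ge0$ and $v$ is bounded in $B_1$, (3) follows.
\end{proof}

\noindent It follows that \emph{a sequence in $\cS(\omega)$ which is bounded in $L^1_{loc}$ has a subsequence converging locally uniformly to an element of $\cS(\omega)$}. Indeed, (\ref{stab}) and positivity a.e.\ pass to the limit by Fatou's lemma. The equation passes to the limit because the right-hand sides are bounded in $L^{(p+1)/p}_{loc}$.

In particular, if $v(x_0)=0$, then the functions $\rho^{-\alpha}v(x_0+\rho x)$ converge along subsequences $\rho\to0$ to elements of $\cS(\R^N)$ that vanish at $0$. We call these limits \emph{blow-ups} of $v$ at $x_0$.

\subsection{Estimates up to the boundary}

\begin{prop}\label{bdry}
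There is $C=C(\Om,p)$ such that every semi-stable solution of $(P)_\lambda$ with $\lambda>0$ satisfies
\[
\lambda+\int_\Om(\Delta u)^2+\int_\Om(1-u)^{-p-1}\le C,\qquad|u|\le C\lambda^{1/(p+1)}\delta^\vartheta .
\]
\end{prop}

\begin{proof}
Write $U=1-u$ and $f=\lambda U^{-p}$.

\emph{Step 1: energy.} Using $u$ as a test function in the equation and in the stability inequality, we get
\[
\int U^{-p-1}u\,((p+1)u-1)\le0.
\]
The integrand is bounded below on $\{u\le\frac12\}$ and is at least $\frac{p-1}4U^{-p-1}$ on $\{u>\frac12\}$. Hence $\int U^{-p-1}\le C$, and
\begin{equation}\label{energy}
\int(\Delta u)^2=\int fu\le\lambda\int_{\{u>0\}}U^{-p}\le C\lambda\,|\{u>0\}|^{1/(p+1)}.
\end{equation}
Also $f\in L^{(p+1)/p}$, so $u(x)=\int G(x,y)f(y)\,dy$, where $G$ is the Green function for the given boundary conditions.

\emph{Step 2: $\lambda$ and $u$ are bounded.} In the Navier case $G>0$. Thus $u\ge0$ and $1\ge u\ge\lambda\int G(\cdot,y)\,dy$, which bounds $\lambda$.

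In the clamped case, put $m=\int f\delta^2$. Theorem \ref{GRS} gives
\begin{equation}\label{below}
u(x)\ge c_2^{-1}\int\Theta(x,y)f(y)\,dy-c_1m\,\delta(x)^2.
\end{equation}
Fix $\phi_0\in\cX$ with $\phi_0\ge\delta^2$. Testing with $\phi_0$ gives $m\le C\|\Delta u\|_2$ and $\lambda\int_{\{u>0\}}\delta^4\le C$. Suppose that $\lambda\to\infty$ along a sequence of semi-stable solutions. Then $|\{u>0\}|\to0$, so $m=o(\lambda^{1/2})$ by (\ref{energy}).

Fix $R>0$ and set $\rho=R\lambda^{-1/4}$. On $\{\delta<2\rho\}$, (\ref{below}) gives $u\ge-o(1)$, and so $f\ge\lambda/2$. If $\rho/2<\delta(x)<\rho$, then $\Theta(x,\cdot)\ge c\rho^{4-N}$ on $B_{\rho/4}(x)$. Using (\ref{below}) again, we get $1\ge u(x)\ge cR^4-o(1)$, which is false for large $R$. Hence $\lambda\le C$. It follows that $m\le C$ and $-C\le u\le1$.

\emph{Step 3: decay at the boundary.} If $N\le4$, the last estimate of the proposition follows from $\|u\|_{W^{4,(p+1)/p}}\le C\lambda$ and Sobolev's embedding.

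Let $N\ge5$. Given $x_0\in\R^N$ and $r\le1$, let $\xi$ be the square of a standard cut-off function between $B_r(x_0)$ and $B_{2r}(x_0)$, so that $|\nabla\xi|^2\le Cr^{-2}\xi$. With $E=2\nabla u\cdot\nabla\xi+u\Delta\xi$, we have
\[
(\Delta(u\xi))^2=\Delta u\,\Delta(u\xi^2)+E^2-2u\Delta u\,|\nabla\xi|^2 .
\]
Put $I=\int|u\Delta u||\nabla\xi|^2$. Since $u$ is bounded and vanishes on $\partial\Om$,
\[
\int|\nabla u|^2|\nabla\xi|^2=-\int u\Delta u\,|\nabla\xi|^2+\frac12\int u^2\Delta|\nabla\xi|^2\le I+Cr^{N-4}.
\]
Thus $\|E\|_2^2\le CI+Cr^{N-4}$. On the other hand,
\[
I\le Cr^{(N-4)/2}\|\xi\Delta u\|_2\le Cr^{(N-4)/2}\big(\|\Delta(u\xi)\|_2+\|E\|_2\big).
\]
By Young's inequality, $\|E\|_2^2+2I\le\frac12\|\Delta(u\xi)\|_2^2+Cr^{N-4}$. Stability and the equation now give
\[
\frac{p\lambda}2\int U^{-p-1}u^2\xi^2\le\frac12\int(\Delta(u\xi))^2\le\lambda\int U^{-p}u\xi^2+Cr^{N-4}.
\]
Splitting at $u=\frac34$ and arguing as in Step 1, we get $\lambda\int_{\Om\cap B_r(x_0)}U^{-p-1}\le Cr^{N-4}$. By H\"older's inequality,
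\begin{equation}\label{morrey}
\int_{\Om\cap B_r(x_0)}f\le C\lambda^{1/(p+1)}r^{N-4+\alpha}.
\end{equation}
Finally,
\[
|G(x,y)|\le C|x-y|^{4-N}\min\Big\{1,\frac{\delta(x)}{|x-y|}\Big\}\le C\delta(x)^\vartheta|x-y|^{4-N-\vartheta}.
\]
In the clamped case this follows from Theorem \ref{GRS}. In the Navier case it follows by composing the classical bound $C|x-y|^{2-N}\min\{1,\delta(x)/|x-y|\}$ for the Green function of $-\Delta$. A dyadic summation using (\ref{morrey}) finishes the proof.
\end{proof}

\noindent Together with Lemma \ref{int}, this shows that $u\in C(\overline\Om)$. It also provides $c_0=c_0(\Om,p)>0$ such that
\begin{equation}\label{away}
u(x)\le\tfrac12\qquad\hbox{whenever }\lambda\le c_0\hbox{ or }\delta(x)\le c_0.
\end{equation}

\subsection{The stable branch and the extremal solution}

For each $\lambda$ there is at most one semi-stable solution. To see this, let $F(t)=(1-t)^{-p}$, and suppose that $u_1,u_2$ are two of them with $w=u_1-u_2\not\equiv0$. Since $F'$ is strictly convex,
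\[
\int(\Delta w)^2=\lambda\int(F(u_1)-F(u_2))w<\frac\lambda2\int(F'(u_1)+F'(u_2))w^2\le\int(\Delta w)^2,
\]
which is absurd.

By the Implicit Function Theorem, there is a maximal interval $[0,\lambda^*)$ carrying a smooth curve of regular stable solutions $u_\lambda$ with $u_0=0$. Proposition \ref{bdry} gives $\lambda^*<\infty$. With Lemma \ref{int}, it also gives compactness of this curve in $C(\overline\Om)$ and weakly in $\cX$ as $\lambda\nearrow\lambda^*$.

Any limit $u^*$ satisfies the stability inequality, and it satisfies the equation against smooth elements of $\cX$. The equation extends to all of $\cX$ by density, because
\begin{equation}\label{dual}
\int(1-u^*)^{-p}|\phi|\le\Big(\int(1-u^*)^{-p-1}\phi^2\Big)^{1/2}\Big(\int(1-u^*)^{1-p}\Big)^{1/2}\le C\|\Delta\phi\|_2 .
\end{equation}
So $u^*$ is the unique semi-stable solution of $(P)_{\lambda^*}$, and $u_\lambda\to u^*$ uniformly. We call it the \emph{extremal solution}.

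On the clamped ball, and on any domain under Navier conditions, the minimal solutions are stable (see \cite{CEGM,CEG}). By uniqueness, $\lambda^*$ and $u^*$ are then the usual ones. Theorem \ref{main} is the case $p=2$, $u=u^*$ of Theorem \ref{general}.

\section{Regularity of the extremal solution for $N<N_p$}

Let $N\ge5$, $v\in\cS(B_2)$ and $v(0)=0$. Write $x=e^t\theta$ with $\theta\in S^{N-1}$, and $v=e^{\alpha t}w(t,\theta)$. By Lemma \ref{int}, $w$ is bounded on $\{t<0\}$. Set
\[
a=\alpha+\frac{N-4}2,\qquad\cB=-\Delta_\theta+1+\frac{(N-2)^2}4,
\]
\[
L=\big((\partial_t+a)^2-\cB\big)^2-4(\cB-1),\qquad L_0=(\partial_t^2-\cB)^2-4(\cB-1).
\]
With respect to $dt\,d\theta$, the equation and (\ref{stab}) for $\phi=|x|^{(4-N)/2}\chi$ become
\begin{equation}\label{cyl}
Lw=-w^{-p},\qquad p\int w^{-p-1}\chi^2\le\int\chi L_0\chi .
\end{equation}
On constants, $L1=-K_N$ and $L_01=H_N$.

\begin{thm}\label{reg}
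If $1\le N<N_p$, then every $v\in\cS(\omega)$ is positive at every point of $\omega$.
\end{thm}

\begin{proof}
Suppose that $v\in\cS(B_2)$ and $v(0)=0$. If $N\le4$, Lemma \ref{int} gives $v^{-p-1}\ge c|x|^{-4}$. This is not integrable near $0$, a contradiction.

Let $N\ge5$. Fix $0\not\equiv\chi_1\in C_c^\infty(-2,-1)$ and put $\chi_T(t)=\chi_1(t/T)$. Let $m_T$ be the probability measure proportional to $\chi_T^2\,dt\,d\theta$. Test the equation in (\ref{cyl}) with $\chi_T^2$ and the inequality with $\chi_T$. Every derivative of $\chi_T$ is $O(1/T)$ and $w$ is bounded. Hence, as $T\to\infty$,
\[
\int w^{-p}dm_T=K_N\int w\,dm_T+O(1/T),\qquad I_T:=\int w^{-p-1}dm_T\le\frac{H_N}p+O(1/T).
\]
By Jensen's inequality,
\[
\int w^{-p}dm_T\le I_T^{p/(p+1)},\qquad\int w\,dm_T\ge I_T^{-1/(p+1)}.
\]
Since $I_T$ is bounded, it follows that $K_N\le I_T+O(1/T)$. Letting $T\to\infty$, we get $pK_N\le H_N$, that is, $N\ge N_p$.
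\end{proof}

\noindent{\bf Proof of Theorem \ref{general}(1).} Suppose that $u_k$ are semi-stable solutions with parameters $\lambda_k$, and that $u_k(x_k)\to1$. By (\ref{away}), $\lambda_k\ge c_0$ and $\delta(x_k)\ge c_0$ for large $k$. The functions $\lambda_k^{-1/(p+1)}(1-u_k)\in\cS(\Om)$ are uniformly bounded. A subsequence therefore converges to an element of $\cS(\Om)$ with a zero in $\Om$, contrary to Theorem \ref{reg}. Hence $u\le1-c$, and elliptic regularity gives $u\in C^\infty(\overline\Om)$. \hfill$\Box$

\section{The singular set for $N\ge N_p$}

At $s=8-2\alpha$ we have $H_s=(4-\alpha)^2(2-\alpha)^2$ and $pK_s=(4-\alpha)^2(2-\alpha)(6-\alpha)$. Therefore
\begin{equation}\label{Np}
N_p>8-2\alpha .
\end{equation}

\subsection{Higher integrability}

\begin{thm}\label{Lq}
Let $0<s<N_p$ and $v\in\cS(B_2)$ with $\|v\|_{L^1(B_2)}\le M$. Then $\int_{B_1}v^{-s/\alpha}\le C(N,p,s,M)$.
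\end{thm}

\noindent We first reduce to smooth solutions by a standard monotone iteration.

\begin{lemma}\label{approx}
Let $v$ be as above and $B=B_{3/2}$. Then $v$ is the a.e.\ limit in $B$ of smooth positive elements of $\cS(B)$ whose $L^1(B)$ norms are at most $C(N,p,M)$.
\end{lemma}

\begin{proof}
Let $G_B$ be the clamped Green operator of $B$, and put $h=v+G_B(v^{-p})$, which is biharmonic in $B$. For $\frac12<\tau<1$, define $v^0=v$ and $v^{j+1}=h-\tau G_B((v^j)^{-p})$. Since $G_B$ is positive, $v^j$ is non-decreasing in $j$ and non-increasing in $\tau$. The limit $v_\tau$ satisfies
\[
v_\tau=h-\tau G_B(v_\tau^{-p}),\qquad v+(1-\tau)G_B(v^{-p})\le v_\tau\le h .
\]
So $v_\tau$ is locally bounded away from $0$, and hence smooth. Since $v_\tau\ge v$, we have $\tau^{-1/(p+1)}v_\tau\in\cS(B)$.

As $\tau\nearrow1$, $v_\tau$ decreases to some $\tilde v\ge v$, and $y:=\tilde v-v=G_B(v^{-p}-\tilde v^{-p})$. As in (\ref{dual}), $\int v^{-p}|\phi|\le C\|\Delta\phi\|_2$ on $H^2_0(B)$, so $y\in H_0^2(B)$. If $y\not\equiv0$, strict convexity gives
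\[
\int(\Delta y)^2=\int(v^{-p}-\tilde v^{-p})y<p\int v^{-p-1}y^2,
\]
which contradicts (\ref{stab}). Thus $\tilde v=v$.
\end{proof}

\noindent The next lemma describes how we use the inequality proved in the Appendix. Suppose that $\sigma>0$ and $\Lambda$ are smooth functions on $B_\rho$ such that
\begin{equation}\label{hardy}
\int\Big(\Lambda+\frac14|\nabla\log\sigma|^2\Big)\phi^2\le\int|\nabla\phi|^2\qquad\hbox{for all }\phi\in C_c^\infty(B_\rho).
\end{equation}

\begin{lemma}\label{test}
Assume (\ref{hardy}). Let $n>1$, let $\gamma<n-1$ with $\gamma\ne0$, and let $U>0$ be smooth on $B_\rho$. Define
\[
b=\frac{2n-\gamma}{n^2-n\gamma+1},\qquad\eta=\sigma^{b/2}U^{(n-b)/\gamma},\qquad J=\frac{-\Delta U}{\gamma(2n-\gamma)U}.
\]
Then $0<b<1$. Moreover, for $0<\E\le\E_0(n,\gamma)$ there are $c,C>0$, depending only on $n,\gamma,\E$, such that for all $\xi\in C_c^\infty(B_\rho)$,
\[
\int\Lambda\eta^2\xi^2+c\int|\nabla(\eta\xi)|^2\le(n^2-1+\E)\int J\eta^2\xi^2+C\int\eta^2|\nabla\xi|^2 .
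\]
\end{lemma}

\begin{proof}
The bounds on $b$ follow from $n^2-n\gamma+1=(2n-\gamma)+(n-1)(n-1-\gamma)$. Put
\[
g=\frac1\gamma\nabla\log U,\qquad e=\frac12\nabla\log\sigma-g .
\]
Then $\nabla\log\eta=ng+be$ and $(2n-\gamma)J=-\operatorname{div}g-\gamma|g|^2$. Let $d\nu=\eta^2\xi^2dx$, let $\|\cdot\|$ be the norm of $L^2(\nu)$, and let $R^2=\int\eta^2|\nabla\xi|^2$. Integration by parts gives
\[
\int J\,d\nu=\|g\|^2+\frac{2b}{2n-\gamma}\int g\cdot e\,d\nu+O(\|g\|R).
\]
We have
\[
|ng+be|^2-|g+e|^2=(n^2-1)|g|^2+2(nb-1)\,g\cdot e-(1-b^2)|e|^2 .
\]
So (\ref{hardy}) with $\phi=\eta\xi$ gives
\[
\int\Lambda\,d\nu\le(n^2-1)\|g\|^2+2(nb-1)\int g\cdot e\,d\nu-(1-b^2)\|e\|^2+C(\|g\|+\|e\|)R+R^2 .
\]
The value of $b$ is chosen so that $nb-1=(n^2-1)\frac{b}{2n-\gamma}$. Hence
\[
\int\big(\Lambda-(n^2-1+\E)J\big)d\nu\le-\E\|g\|^2-(1-b^2)\|e\|^2+C\E\|g\|\|e\|+C(\|g\|+\|e\|)R+R^2 .
\]
For small $\E$, the right side is at most $-c(\|g\|^2+\|e\|^2)+CR^2$. Since $\int|\nabla(\eta\xi)|^2\le C(\|g\|^2+\|e\|^2+R^2)$, the lemma follows.
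\end{proof}

\begin{lemma}\label{alg}
If $X,Y>0$, $|\mu|\le1$ and $m\ge2$, then
\[
Y+X^\mu Y^{m-1}\le\tfrac12(X+X^{-1})(1+X^\mu Y^m).
\]
\end{lemma}

\begin{proof}
Write $Y=e^y$ and $X^\mu Y^{m-1}=e^z$. The claim is that
\[
\frac{\cosh\frac{y-z}2}{\cosh\frac{y+z}2}\le\cosh(\log X).
\]
If $yz\ge0$, the left side is at most $1$. If $yz<0$, then $|y-z|\le|z-(m-1)y|=|\mu\log X|\le|\log X|$, and the claim follows again.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Lq}.} By (\ref{lift}), (\ref{Np}), Lemma \ref{approx} and Fatou's lemma, we may assume that $N\ge5$, that $8-2\alpha<s<N_p$, and that $v$ is smooth and positive. It suffices to bound the integral on a ball about $0$ whose radius depends only on $N,p,s$.

Let $n=\frac s2-1$, so that $n^2-1=\sqrt{H_s}$ and $n-1>2-\alpha$. Fix $\E>0$ small enough for Lemma \ref{test} with $\gamma=-\alpha$ and with $\gamma=2-\alpha$, and such that
\[
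\tau:=\frac{\sqrt{H_s}+\E}{\sqrt{(1-\E)pK_s}}<1 .
\]
Put $W=(1-\E)pv^{-p-1}$. By Proposition \ref{impr}, there are $\rho=\rho(N,\E)<1$ and $\sigma>0$ for which (\ref{hardy}) holds with
\[
\Lambda=\tfrac12(\sigma+W/\sigma)=\tfrac12(X+X^{-1})\sqrt W,\qquad X:=\sigma/\sqrt W .
\]
In the notation of (\ref{rep}), let $z=\Gamma_0*f+\sup_{B_1}|\Delta h|$. In $B_1$ we have $z>0$, $\Delta v\le z$ and $-\Delta z=v^{-p}$. Also $\|z\|_{L^1(B_1)}\le C$.

Apply Lemma \ref{test} to $(U,\gamma)=(v,-\alpha)$ and to $(U,\gamma)=(z,2-\alpha)$. Call the resulting quantities $b_i,\eta_i,J_i$ for $i=1,2$. Then
\[
J_1\le\tilde J_1:=\frac{z}{\alpha(s-2+\alpha)v},\qquad J_2=\frac{v^{-p}}{(2-\alpha)(s-4+\alpha)z},\qquad\tilde J_1J_2=\frac{v^{-p-1}}{K_s}.
\]
By the definition of $\tau$, there is a positive function $Y$ such that
\[
(\sqrt{H_s}+\E)\tilde J_1=\tau\sqrt W\,Y,\qquad(\sqrt{H_s}+\E)J_2=\tau\sqrt W\,Y^{-1}.
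\]
Up to constant factors, $v=W^{-\alpha/4}$ and $z=YW^{(2-\alpha)/4}$. After multiplying each $\eta_i$ by a constant, we therefore have
\[
\eta_1^2=X^{b_1}W^{n/2},\qquad\eta_2^2=X^{b_2}Y^mW^{n/2},\qquad m=\frac{2(n-b_2)}{2-\alpha}>2 .
\]
Let $E^2=\eta_1^2+\eta_2^2$. Lemma \ref{alg} with $\mu=b_2-b_1$ gives
\[
\sqrt W\,(Y\eta_1^2+Y^{-1}\eta_2^2)\le\Lambda E^2 .
\]
Adding the two inequalities from Lemma \ref{test} and using Sobolev's inequality, we obtain
\begin{equation}\label{cacc}
(1-\tau)\int\Lambda E^2\xi^2+c\|E\xi\|_{2^*}^2\le C\int E^2|\nabla\xi|^2,\qquad2^*=\frac{2N}{N-2}.
\end{equation}

It remains to bound the right side. Take $\xi=\zeta^k$, where $\zeta\in C_c^\infty(B_{\rho/2})$, $0\le\zeta\le1$ and $\zeta=1$ on $B_{\rho/4}$. Define $q$ by $\frac1q=\frac12+\frac{k-1}N$. By H\"older's inequality and (\ref{cacc}),
\[
\|E\zeta^{k-1}\|_2\le\|E\zeta^k\|_{2^*}^{1-1/k}\|E\|_{L^q(B_{\rho/2})}^{1/k}\le C\|E\zeta^{k-1}\|_2^{1-1/k}\|E\|_{L^q(B_{\rho/2})}^{1/k}.
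\]
Hence $\|E\zeta^{k-1}\|_2\le C\|E\|_{L^q(B_{\rho/2})}$.

Now $E$ is bounded by a constant times a fixed power of $1+\sigma+v^{-1}+z$. This sum is bounded in $L^1(B_{\rho/2})$, by (\ref{hardy}), Lemma \ref{int} and the construction of $z$. Choosing $k$ large, we conclude that the right side of (\ref{cacc}) is bounded. Finally, since $0<b_1<1$,
\[
\Lambda E^2\ge\tfrac12(X+X^{-1})X^{b_1}W^{(n+1)/2}\ge\tfrac12W^{s/4}=c\,v^{-s/\alpha}.
\]
This proves the theorem. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{general}(2).} The integral bound follows from Theorem \ref{Lq} and (\ref{away}). By Lemma \ref{int}, $1-u\le C\operatorname{dist}(\cdot,\Sigma)^\alpha$ near $\Sigma$. The $r$-neighborhood of $\Sigma$ therefore has volume $O(r^s)$ for every $s<N_p$. This gives $\dim\Sigma\le N-N_p$. \hfill$\Box$

\subsection{Homogeneity of blow-ups}

With $a$ as in Section 3, put
\[
A=a^2,\qquad\kappa=A-1-\frac{(N-2)^2}4,\qquad\Pi(y)=3y^2+2Ay+(N-2)^2 .
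\]
We shall use the condition
\begin{equation}\label{cond}
\Pi(y)>0\qquad\hbox{for all }y\ge-\kappa .
\end{equation}
If $p\ge3$ and $N\ge5$, then $\kappa<0$, so (\ref{cond}) holds. For $p=2$ we have
\[
N=9:\quad A=\tfrac{529}{36},\ \kappa=\tfrac{13}9,\ \Pi(-\kappa)=\tfrac{2075}{162};\qquad\quad
N=10:\quad A=\tfrac{169}9,\ \kappa=\tfrac{16}9,\ \Pi(-\kappa)=\tfrac{544}{81}.
\]
In both cases $\kappa<A/3$, so $\Pi$ is increasing on $[-\kappa,\infty)$ and (\ref{cond}) holds. The condition fails for $p=2$, $N=11$.

\begin{prop}\label{hom}
Let $N\ge5$ and assume (\ref{cond}). If $v\in\cS(B_2)$ and $v(0)=0$, then every blow-up of $v$ at $0$ is homogeneous of degree $\alpha$.
\end{prop}

\begin{proof}
We use the notation of Section 3, and put $V=pw^{-p-1}$ and $\zeta=\partial_tw$. It is enough to show that $\zeta\in L^2((-\infty,-3)\times S^{N-1})$.

Apply Theorem \ref{Lq} with $s=8-2\alpha=2p\alpha$ to the rescalings of $v$. This bounds $w^{-p}$ in $L^2$, and hence $w$ in $H^4$, uniformly on the unit slabs of $\{t<-\frac32\}$. By (\ref{cyl}), the functions $V$, $V\zeta^2$ and hence $V\zeta$ are bounded in $L^1$ on the unit slabs of $\{t<-2\}$. We may therefore differentiate $(w+\E)^{-p}$ and $(w+\E)^{1-p}$ in $t$ and let $\E\to0$. This gives
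\[
L\zeta=V\zeta,\qquad\partial_t(w^{1-p})=(1-p)w^{-p}\zeta .
\]
Let $\chi(t)$ equal $1$ on $[-T,-3]$ and be supported in $[-T-1,-2]$, with derivatives bounded independently of $T$. Put $Z=\chi\zeta$. All constants below are independent of $T$, and $\langle\cdot,\cdot\rangle$ denotes the $L^2$ pairing on the cylinder.

\emph{Step 1: the energy identity.} Let $P=-\partial_t^2+\cB-A$. Then $L=L_s-4aP\partial_t$, where $L_s=P^2+4A\partial_t^2-4(\cB-1)$ is symmetric and commutes with $\partial_t$. Multiply the equation by $\chi^2\zeta$ and integrate by parts. The contributions of $L_sw$ and of $w^{-p}$ reduce to terms containing derivatives of $\chi$, and these are bounded. So is $\langle PZ,Z\rangle-\langle P\zeta,\chi^2\zeta\rangle$. Thus
\begin{equation}\label{e1}
|\langle PZ,Z\rangle|\le C .
\end{equation}

\emph{Step 2: stability.} We have $LZ=VZ+F$, where $F=[L,\chi]\zeta$ satisfies $\|F\|_2\le C$. Apply Lemma \ref{loc} to the potential $pv^{-p-1}$ and the function $|x|^{(4-N)/2}Z$. In cylindrical variables it gives, for every $Y\in C_c^\infty(\R\times S^{N-1})$,
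\[
2\langle VZ,Y\rangle-\langle L_0Y,Y\rangle\le\int VZ^2+C\Big(\int e^{(N-4)t/2}V|Z|\Big)^2\le\langle VZ,Z\rangle+C .
\]
Taking the supremum over $Y$, we get $\|L_0^{-1/2}(LZ-F)\|_2^2\le\langle LZ-F,Z\rangle+C$. The operator $L_0^{-1}L$ is bounded on $L^2$, as the symbols below show. Hence
\begin{equation}\label{e2}
\|L_0^{-1/2}LZ\|_2^2-\langle LZ,Z\rangle\le C\|Z\|_2+C .
\end{equation}

\emph{Step 3: the symbols.} Consider the frequency $\varpi$ in $t$ and an eigenvalue $\beta\ge1+\frac{(N-2)^2}4$ of $\cB$. The symbol of $P$ is $y=\varpi^2+\beta-A\ge-\kappa$. The symbols of $L$ and $L_0$ are
\[
\ell=y^2-4A\varpi^2-4(\beta-1)-4ia\varpi y,\qquad\ell_0=(y+A)^2-4(\beta-1).
\]
Note that $\ell_0=(\varpi^2+\beta)^2-4(\beta-1)$ is comparable to $(\varpi^2+\beta)^2$, and that $\ell_0\le(y+A)^2-(N-2)^2$. Let
\[
D=\ell_0-\operatorname{Re}\ell=A(2y+A)+4A\varpi^2 .
\]
Then
\[
S:=\frac{|\ell|^2}{\ell_0}-\operatorname{Re}\ell+2Ay=\frac{|\ell_0-\ell|^2}{\ell_0}-D+2Ay=\frac{D^2+16A\varpi^2y^2}{\ell_0}-A^2-4A\varpi^2 .
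\]
Use $D^2\ge A^2(2y+A)^2+8A^2\varpi^2(2y+A)$ and the upper bound on $\ell_0$. This yields
\[
\ell_0S\ge A^2\,\Pi(y)+4A\varpi^2(3y^2+2Ay+A^2)\ge A^2\,\Pi(y).
\]
By (\ref{cond}), $\Pi(y)\ge c(y+A)^2\ge c\,\ell_0$ for $y\ge-\kappa$. So $S$ is bounded below by a positive constant. Plancherel's theorem, (\ref{e1}) and (\ref{e2}) give $c\|Z\|_2^2\le C\|Z\|_2+C$. Letting $T\to\infty$ completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{general}(3).} We follow Federer's argument (see \cite[Appendix A]{Sim}). Let $v=\lambda^{-1/(p+1)}(1-u)$ and $m=\lceil N_p\rceil$. By Proposition \ref{hom}, all blow-ups in dimension $N$ are homogeneous. We need two facts.

\begin{enumerate}
\item[(a)] If $v_0\in\cS(\R^N)$ is homogeneous and vanishes at $x_0\ne0$, then any blow-up of $v_0$ at $x_0$ is invariant in the direction $x_0$. It also keeps every translation invariance of $v_0$.
\item[(b)] No element of $\cS(\R^N)$ that has a zero is invariant in more than $N-m$ independent directions. This follows from (\ref{lift}) and Theorem \ref{reg}, since $m-1<N_p$. (Invariance in all directions would force the function to vanish identically.)
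\end{enumerate}

Suppose that $\mathcal H^d(\Sigma)>0$ for some $d>N-m$. Blow up at a point of positive upper $\mathcal H^d_\infty$-density, along scales that realize this density. The content $\mathcal H^d_\infty$ of the zero set in $\overline B_1$ is upper semicontinuous under uniform convergence. So we obtain a homogeneous $v_0\in\cS(\R^N)$ whose zero set has positive $\mathcal H^d$ measure.

As long as $v_0$ is invariant only along a subspace of dimension less than $d$, we can repeat this at a density point outside that subspace. By (a), each repetition adds an invariant direction. After finitely many steps we contradict (b). Hence $\dim\Sigma\le N-m$.

Now let $N=m$. If $\Sigma$ is infinite, there are distinct points $x_k\to x_\infty$ in $\Sigma$. Blowing up at $x_\infty$ with $\rho=|x_k-x_\infty|$, we get a homogeneous $v_0$ that vanishes at a unit vector. Again (a) contradicts (b). \hfill$\Box$

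\section{Appendix: An improved Hardy inequality}

Throughout this appendix $N\ge5$, and $0\le V\in L^1_{loc}(B_2)$ satisfies
\[
\int V\phi^2\le\int(\Delta\phi)^2\qquad\hbox{for all }\phi\in C_c^\infty(B_2).
\]
We first transfer this information to the whole space.

\begin{lemma}\label{loc}
Let $k$ be supported in $B_1$ with $\int Vk^2<\infty$, and put $g=Vk$. Then
\[
\sup_{\phi\in C_c^\infty(\R^N)}\Big\{2\int g\phi-\int(\Delta\phi)^2\Big\}=\int g\,(\Gamma*g)\le\int Vk^2+C(N)\Big(\int|g|\Big)^2 .
\]
\end{lemma}

\begin{proof}
For $\phi\in H^2_0(B_2)$ we have $\int|g\phi|\le(\int Vk^2)^{1/2}\|\Delta\phi\|_2$. If $G$ is the clamped Green function of $B_2$, it follows that $\iint G(x,y)g(x)g(y)\le\int Vk^2$. The same holds for $|g|$, so the integral converges absolutely. The difference $\Gamma(x-y)-G(x,y)$ is bounded on $B_1\times B_1$, which gives the inequality. The equality is the variational characterization of $\Gamma*g$.
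\end{proof}

\begin{prop}\label{impr}
Assume in addition that $V$ is smooth and positive, and let $0<\E<1$. There are $\rho=\rho(N,\E)\in(0,\frac12)$ and a smooth function $\sigma>0$ such that, for all $\phi\in C_c^\infty(B_\rho)$,
\[
\int\Big[\frac12\Big(\sigma+\frac{(1-\E)V}\sigma\Big)+\frac14|\nabla\log\sigma|^2\Big]\phi^2\le\int|\nabla\phi|^2 .
\]
\end{prop}

\begin{proof}
Let $W=(1-\E)V\xi^2$, where $\xi\in C_c^\infty(B_{2\rho})$, $0\le\xi\le1$ and $\xi=1$ on $B_\rho$. A cut-off function gives $\int_{B_{2\rho}}V\le C\rho^{N-4}$ for small $\rho$. Consider the non-negative symmetric operator
\[
\mathcal Tj=W^{1/2}\,\Gamma*(W^{1/2}j)
\]
on $L^2(\R^N)$. Lemma \ref{loc} with $k=W^{1/2}j/V$, together with the Cauchy--Schwarz inequality, shows that $\|\mathcal T\|\le(1-\E)(1+C\rho^{N-4})$. Fix $\rho$ so that this is less than $1$.

Choose $0\le j_0\in C_c^\infty(\R^N)$ with $j_0\not\equiv0$, and set
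\[
j=\sum_{i\ge0}\mathcal T^i\big(W^{1/2}\,\Gamma*j_0\big)\ge0,\qquad\varphi=\Gamma*(W^{1/2}j+j_0),\qquad\psi=\Gamma_0*(W^{1/2}j+j_0).
\]
Then $j=W^{1/2}\varphi$. So $\varphi$ and $\psi$ are positive, and they satisfy $-\Delta\varphi=\psi$ and $-\Delta\psi=W\varphi+j_0$. In particular they are smooth. With $\sigma=\psi/\varphi$ and $\Phi=\sqrt{\varphi\psi}$, we compute
\[
\frac{-\Delta\Phi}\Phi=\frac12\Big(\frac{-\Delta\varphi}\varphi+\frac{-\Delta\psi}\psi\Big)+\frac14|\nabla\log\sigma|^2\ge\frac12\Big(\sigma+\frac W\sigma\Big)+\frac14|\nabla\log\sigma|^2 .
\]
The result follows from $\int\frac{-\Delta\Phi}\Phi\phi^2\le\int|\nabla\phi|^2$.
\end{proof}

\noindent Dropping the gradient term and using $\sigma+W/\sigma\ge2\sqrt W$ gives a local form of the inequality $\int\sqrt V\phi^2\le\int|\nabla\phi|^2$ of \cite{CG,DGGW}. For $V=H_N|x|^{-4}$, $\E=0$ and $\sigma=\sqrt{H_N}|x|^{-2}$, the bracket in Proposition \ref{impr} equals $\frac{(N-2)^2}{4|x|^2}$, which is the optimal Hardy weight. The gradient term is thus exactly what the earlier inequality loses.

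\end{document}
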